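\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title[The rank in products of complete graphs]{The gonality sequence of non-square rook graphs and the rank in products of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gonality sequence of a graph gives, for each $r$, the least degree of a configuration whose Baker--Norine rank is at least $r$. For the rook graph $K_m\sq K_n$ its first three terms were known.

We determine all the terms when $m<n$: they are the positive elements of the semigroup generated by $(m-1)n$, $mn-1$ and $mn$. The same description holds when $m=n\le7$, and it extends to products of any number of complete graphs whose sizes grow fast enough. For an arbitrary product of complete graphs, including the larger squares and the hypercubes, we prove an upper bound on the rank which is attained in every degree divisible by the number of vertices.

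The proofs apply to whole layers of a product the sorting method that Cori and Le Borgne used for the vertices of a complete graph.
\end{abstract}

\maketitle

Two players share a connected graph. The first puts $d$ tokens on its vertices. The second takes away $r$ tokens from vertices of her choice, which may leave some of them in debt. The first player then tries to clear all the debts by topplings, where a toppling makes one vertex send a token along each of its edges. The least $d$ with which he is sure to succeed is the $r$-th \emph{gonality} $\gon_r$ of the graph, and $\gon_1,\gon_2,\ldots$ is its \emph{gonality sequence}. In the language of Baker and Norine \cite{BN}, $\gon_r$ is the least degree of a configuration of rank at least $r$.

Few families of graphs have a known gonality sequence. Cori and Le Borgne \cite{CLB} showed how to compute the rank on the complete graph $K_n$. They replace a configuration by a suitable equivalent one, sort its entries, and obtain the rank from a sum of positive parts. Using this work, Cools and Panizzut \cite{CP} proved that $K_n$ has the gonality sequence which Max Noether's theorem assigns to a smooth plane curve of degree $n$; see \cite{Aono} for a refinement. Complete bipartite graphs were treated in \cite{CDJP}.

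A plane curve degenerates to a union of lines whose dual graph is $K_n$. In the same way a complete intersection in space gives the \emph{rook graph} $K_m\sq K_n$, and in higher dimension one gets a product of several complete graphs. For rook graphs, Aidun and Morrison \cite{AM} found $\gon_1$ when $\min(m,n)\le5$, and Speeter \cite{Sp} found $\gon_1$, $\gon_2$ and $\gon_3$ for all $m,n$. To our knowledge the rest of the sequence had not been determined.

We prove that for $m<n$ the gonality sequence of $K_m\sq K_n$ lists the positive elements of the semigroup
$$\langle (m-1)n,\ mn-1,\ mn\rangle .$$
This is a case of Theorem~\ref{th:main}, which concerns products of complete graphs of rapidly growing sizes. The method is to sort the layers of the product by their numbers of tokens, and then to do the same inside each layer. The obstacle is that a toppling in one layer disturbs all the others, so the layers cannot be brought to a normal form separately. We show that a weaker condition can be imposed on all layers at once, and that it is enough.

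The result falls short for the square rook graphs $K_n\sq K_n$ with $n\ge8$, and for the other products which violate the growth condition. For these we do not obtain the whole sequence. Theorem~\ref{th:all} holds for every product and gives the maximal rank in each degree divisible by the number of vertices.

\section{Configurations on a graph}

Let $G$ be a finite connected simple graph with vertex set $V$. We write $y^+=\max(y,0)$, and $\langle\cdot,\cdot\rangle$ is the standard scalar product on $\R^V$.

\subsection{The rank}
A \emph{configuration} is an element $f$ of $\Z^V$, and its \emph{degree} is the sum of its entries. It is \emph{effective} if $f\ge0$. The Laplacian $L$ is given by $(L\sigma)(v)=\sum_{w\sim v}(\sigma(v)-\sigma(w))$, so that $\langle\sigma,L\sigma\rangle$ is the sum of $(\sigma(v)-\sigma(w))^2$ over the edges. The configurations \emph{equivalent} to $f$ are the $f-L\sigma$ with $\sigma\in\Z^V$.

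\begin{definition}
The rank $\rho(f)$ is one less than the minimal degree of an effective configuration $\lambda$ such that $f-\lambda$ is equivalent to no effective configuration. For $r\ge1$, $\gon_r(G)$ is the minimal degree of a configuration of rank at least $r$.
\end{definition}

\subsection{The cost of an ordering}
Given a total order on $V$, let $n^-(v)$ be the number of neighbors of $v$ which precede it. The \emph{cost} of the order for $f$ is
$$\sum_{v\in V}\bigl(f(v)+1-n^-(v)\bigr)^+ .$$
The following bound is due to Baker and Norine \cite{BN}.

\begin{lemma}\label{lem:cost}
The cost of any order is at least $\rho(f)+1$.
\end{lemma}

\begin{proof}
Put $\lambda=(f+1-n^-)^+$, so that $f-\lambda\le n^--1$. Given $\sigma\in\Z^V$, let $v$ be the first vertex at which $\sigma$ is maximal. Then $(L\sigma)(v)\ge n^-(v)$, and $f-\lambda-L\sigma$ is negative at $v$.
\end{proof}

\subsection{Choosing a representative}
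Representatives that minimize a quadratic energy are classical \cite{OS,BHN,BS}. We need a version in which only part of the energy is minimized.

\begin{lemma}\label{lem:min}
Let $\pi$ be an orthogonal projection of $\R^V$ which has rational entries, commutes with $L$ and vanishes on constants. Let $\Lambda$ be a subgroup of $\Z^V$. For every configuration $f$ there is $\sigma\in\Lambda$ such that $g=f-L\sigma$ satisfies
\begin{equation}\label{eq:min}
2\langle g,\pi\tau\rangle\le\langle\pi\tau,L\pi\tau\rangle\qquad\text{for all }\tau\in\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
The group $\pi\Lambda$ is discrete and $L$ is positive definite on the image of $\pi$. Hence $\Psi(\sigma)=\langle\pi\sigma,L\pi\sigma\rangle-2\langle f,\pi\sigma\rangle$ attains a minimum on $\Lambda$. At a minimum, the inequality $\Psi(\sigma+\tau)\ge\Psi(\sigma)$ is (\ref{eq:min}).
\end{proof}

\section{Configurations on products of complete graphs}

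From now on
$$G=K_{a_1}\sq\cdots\sq K_{a_k},\qquad 2\le a_1\le\cdots\le a_k .$$
The vertices are the tuples $v=(v_1,\ldots,v_k)$ with $0\le v_i<a_i$. Two of them are joined by an edge \emph{of direction} $i$ when they differ only in the $i$-th coordinate. We put
$$N=a_1\cdots a_k,\qquad N_i=a_{i+1}\cdots a_k,\qquad |v|=\sum_i v_i,\qquad \iota(v)=\sum_i v_iN_i ,$$
so that $N_0=N$ and $N_k=1$. The map $\iota$ numbers the vertices from $0$ to $N-1$ in lexicographic order.

\subsection{The standard configurations}

\begin{definition}
For $d\in\Z$ the standard configuration $f_d$, the function $R_d$ and the number $h(d)$ are
$$f_d(v)=\Bigl\lfloor\frac{d+\iota(v)}{N}\Bigr\rfloor,\qquad R_d(v)=f_d(v)+1-|v|,\qquad h(d)=\sum_{v}R_d(v)^+ .$$
\end{definition}

Write $d=qN+u$ with $0\le u<N$, and let $U$ be the set of the last $u$ vertices in lexicographic order. Then $f_d$ equals $q+1$ on $U$ and $q$ elsewhere. Thus $f_d$ has degree $d$, and $h(d)$ is the cost of the lexicographic order for $f_d$.

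\begin{lemma}\label{lem:semigroup}
Let $\Gamma$ be the semigroup generated by $N$ and $N-N_1,\ldots,N-N_k$, with $0$ included. Then $h(d)$ is the number of elements of $\Gamma$ not exceeding $d$.
\end{lemma}

\begin{proof}
We have $a_i(N-N_i)=(a_i-1)N+(N-N_{i-1})$. Using this for $i=k,\ldots,1$, any element of $\Gamma$ can be written with a coefficient less than $a_i$ in front of $N-N_i$. So $\Gamma$ consists of the integers $cN-\iota(v)$ with $v\in V$ and $c\ge|v|$, and these are distinct. For a fixed $v$, exactly $R_d(v)^+$ of them are at most $d$.
\end{proof}

As an example take $K_3\sq K_4$, for which
$$\Gamma=\langle8,11,12\rangle=\{0,8,11,12,16,19,20,22,23,24,27,\ldots\}.$$
For $d=19$ the values are as follows.

\begin{center}
\begin{tabular}{|c|cccc|cccc|}
\hline
 &\multicolumn{4}{c|}{$f_{19}$}&\multicolumn{4}{c|}{$R_{19}$}\\
\hline
$v_1=0$&1&1&1&1&2&1&0&$-1$\\
$v_1=1$&1&2&2&2&1&1&0&$-1$\\
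$v_1=2$&2&2&2&2&1&0&$-1$&$-2$\\
\hline
\end{tabular}
\end{center}

\noindent The positive entries on the right add up to $h(19)=6$.

\subsection{The rank of a standard configuration}
We use Baker's specialization lemma \cite[Lemma 2.8]{Ba} in the following form. Let $X$ be a smooth projective geometrically connected curve over $\mathbb C((\varpi))$. Suppose it has a regular model over $\mathbb C[[\varpi]]$ whose special fiber is a reduced nodal curve with smooth components and dual graph $G$. Let $D$ be a divisor supported on rational points, and let $f$ be the configuration obtained by sending each point to the component on which it reduces. Then $\rho(f)+1\ge\dim H^0(X,D)$.

\begin{propo}\label{prop:lower}
For all $a_1,\ldots,a_k$ and all $d$ we have $\rho(f_d)=h(d)-1$.
\end{propo}

\begin{proof}
Lemma~\ref{lem:cost} gives $\rho(f_d)\le h(d)-1$. For the other inequality we may assume $d\ge0$.

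Take coordinates $z_0,z_1,x_1,\ldots,x_k$ on $\mathbb P^{k+1}$, and linear forms $l_{i,c}=cz_1+\lambda_{i,c}z_0$ for $0\le c<a_i$. Choose the complex numbers $\lambda_{i,c}$ generically, so that the forms $l_{i,c}-l_{i,c'}$ with $c<c'$ have pairwise distinct zeros on $\mathbb P^1$. Note that $z_0\ne0$ at these zeros. Consider over $\mathbb C[[\varpi]]$ the equations
$$\prod_{c=0}^{a_i-1}(x_i-l_{i,c})=\varpi z_0^{a_i}\qquad(1\le i\le k).$$
The special fiber is the union of the lines $\{x_i=l_{i,v_i}\text{ for all }i\}$, one for each $v\in V$. Two lines meet exactly when the vertices are adjacent, and no three have a common point. At a point of intersection, $k-1$ of the equations eliminate a variable each, and the remaining one takes the form $xy=\varpi$ up to a unit. So the model is regular, with dual graph $G$. Its generic fiber $X$ is a smooth complete intersection, hence geometrically connected.

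The divisor of $z_0$ on $X$ is the sum of the $N$ rational points $P_v$ given by $z_0=0$, $z_1=1$, $x_i=v_i$. The point $P_v$ reduces on the line indexed by $v$. With $q$ and $U$ as above, the divisor
$$D=(q+1)\sum_{v}P_v-\sum_{v\notin U}P_v$$
specializes to $f_d$. Its sections are those of $\mathcal O_X(q+1)$ which vanish at $P_w$ for all $w\notin U$.

The coordinate ring of $X$ is free over the polynomial ring in $z_0,z_1$, with basis $B_v=\prod_i\prod_{c<v_i}(x_i-l_{i,c})$. Hence the forms $B_vz_0^\alpha z_1^\beta$ with $|v|+\alpha+\beta=q+1$ are independent sections of $\mathcal O_X(q+1)$. Those with $\alpha\ge1$ vanish at every $P_w$. Also $B_v$ vanishes at $P_w$ unless $w_i\ge v_i$ for all $i$, so for $v\in U$ it vanishes at $P_w$ for all $w\notin U$. This gives $R_d(v)^+$ sections of $D$ for each $v$, and the specialization lemma concludes.
\end{proof}

\section{Balanced configurations}

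A \emph{box of depth} $i$ is a set of $N_i$ vertices obtained by fixing the first $i$ coordinates. A box of depth $i-1$ is the union of $a_i$ boxes of depth $i$. A \emph{splitting of depth} $i$ divides these $a_i$ boxes into two nonempty groups. Given a configuration, we denote by $\mu$ and $\mu'$ its mean values per vertex on the two groups, taken in either order.

\begin{definition}
A configuration is balanced if $\lceil\mu\rceil-\lfloor\mu'\rfloor\le a_i$ for every $i$ and every splitting of depth $i$.
\end{definition}

\begin{propo}\label{prop:reduce}
Every configuration is equivalent to one for which each splitting of depth $i$ satisfies
\begin{equation}\label{eq:split}
\mu-\mu'\le\frac12\Bigl(a_i+\sum_{j<i}(a_j-1)\Bigr)\qquad(1\le i\le k).
\end{equation}
\end{propo}

\begin{proof}
Let $p_i$ be the orthogonal projection onto the functions which depend only on the first $i$ coordinates, and let $\Lambda_i$ be the group of such functions with integer values. Since $L$ is symmetric and preserves the image of $p_i$, it commutes with $p_i$. Put $\pi_i=p_i-p_{i-1}$.

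Apply Lemma~\ref{lem:min} with $\pi_i$ and $\Lambda_i$ for $i=k,k-1,\ldots,1$ in turn. If $j<i$ and $\sigma\in\Lambda_j$, then $\pi_iL\sigma=L\pi_i\sigma=0$. So the later steps do not change the image of the configuration under $\pi_i$, and the final configuration $g$ satisfies (\ref{eq:min}) for every $i$.

Consider a splitting of depth $i$ into $s$ and $a_i-s$ boxes, and let $\tau$ be the indicator function of the first group. Then $\pi_i\tau$ equals $1-s/a_i$ on the first group, $-s/a_i$ on the second, and $0$ elsewhere. Its squared norm is $\nu=N_is(a_i-s)/a_i$, and $\langle g,\pi_i\tau\rangle=\nu(\mu-\mu')$.

We compute $\langle\pi_i\tau,L\pi_i\tau\rangle$ one direction at a time. The directions $j>i$ contribute nothing. Direction $i$ contributes $N_is(a_i-s)=a_i\nu$. An edge of direction $j<i$ has at most one end in the support of $\pi_i\tau$, so this direction contributes $(a_j-1)\nu$. Now (\ref{eq:min}) gives (\ref{eq:split}).
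\end{proof}

\begin{coro}\label{cor:balanced}
Suppose that
\begin{equation}\label{eq:growth}
a_i\ge2+\sum_{j<i}(a_j-1)\qquad\text{for all }i,
\end{equation}
or that $G=K_n\sq K_n$ with $n\le7$. Then every configuration is equivalent to a balanced one.
\end{coro}

\begin{proof}
Under (\ref{eq:growth}), inequality (\ref{eq:split}) gives $\mu-\mu'\le a_i-1$. Hence $\lceil\mu\rceil-\lfloor\mu'\rfloor<a_i+1$.

For $K_n\sq K_n$ this argument applies to depth $1$. At depth $2$ we have $\mu-\mu'\le n-\frac12$, and $\mu,\mu'$ are fractions with denominators $s$ and $n-s$. If $\lceil\mu\rceil-\lfloor\mu'\rfloor\ge n+1$, then
$$\mu-\mu'\ge n-1+\frac1s+\frac1{n-s}\ge n-1+\frac4n ,$$
which is impossible for $n\le7$.
\end{proof}

\section{Sorting the layers}

\subsection{Functions on the grid}
The \emph{grid} is the graph on $V$ in which two vertices are adjacent when they differ by $1$ in a single coordinate. For $A\subseteq V$, let $A^{(t)}$ be the set of vertices at grid distance at most $t$ from $A$. The \emph{simplicial order} lists the vertices by increasing $|v|$, and for equal $|v|$ by decreasing $\iota(v)$.

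We use the vertex isoperimetric theorem for grids with sides $a_1\le\cdots\le a_k$. It is due to Chv\'atalov\'a \cite{Ch} for $k=2$ and to Moghadam \cite{Mo} in general; see also Bollob\'as and Leader \cite{BL}. It states that if $I$ is the initial segment of the simplicial order with $|I|=|A|$, then $|A^{(1)}|\ge|I^{(1)}|$. As $I^{(1)}$ is again an initial segment, it follows that $|A^{(t)}|\ge|I^{(t)}|$ for all $t$.

Call an integer function on $V$ \emph{Lipschitz} if it varies by at most $1$ along each edge of the grid. The function $R_d$ is Lipschitz, because raising one coordinate by $1$ raises $f_d$ by $0$ or $1$.

\begin{lemma}\label{lem:lip}
If $R$ is Lipschitz and $\sum_vR(v)=\sum_vR_d(v)$, then $\sum_vR(v)^+\le h(d)$.
\end{lemma}

\begin{proof}
Let $A_c=\{R\ge c\}$ and $B_c=\{R_d\ge c\}$. We have to compare $\sum_{c\ge1}|A_c|$ with $\sum_{c\ge1}|B_c|$, so we may assume that $|A_c|>|B_c|$ for some $c\ge1$. With $\ell=q+1-c$,
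$$B_c=\{v:|v|\le\ell\}\cup\{v\in U:|v|=\ell+1\}.$$
This is an initial segment of the simplicial order. Let $z$ be the first vertex outside it, and let $I$ be the initial segment ending at $z$. Then $|I|\le|A_c|$.

We claim that $B_{c-t}\subseteq I^{(t)}$ for all $t\ge1$. Let $v\in B_{c-t}$. If $\ell<0$, then $|v|\le t$, and $I$ contains the origin. So let $\ell\ge0$. The claim is clear if $|v|\le\ell+t$. It is also clear if $|z|>\ell+1$, since $I$ then contains every vertex of weight at most $\ell+1$.

There remains the case where $|v|=\ell+t+1$, $v\in U$, $|z|=\ell+1$ and $z\notin U$. Here $\iota(v)>\iota(z)$, so $v_i>z_i$ at the first coordinate where they differ. Form $w$ from $v$ by subtracting $1$ from the last nonzero coordinate, $t$ times in a row. Since $|w|=|z|$, the vertex $w$ agrees with $z$ before the $i$-th coordinate, and either $w_i>z_i$ or $w=z$. Thus $w\in I$, and the claim follows.

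Since $R$ is Lipschitz, $A_{c-t}$ contains $A_c^{(t)}$. Therefore $|A_{c-t}|\ge|I^{(t)}|\ge|B_{c-t}|$. In particular $|A_j|\ge|B_j|$ for all $j\le0$. The sum of $|A_j|-|B_j|$ over all $j\in\Z$ is $\sum R-\sum R_d=0$, so its part with $j\ge1$ is at most $0$.
\end{proof}

\subsection{Connected lists}
Write $G=K_a\sq G'$ with $a=a_1$, and let $M=N_1$. The \emph{layers} of $G$ are its $a$ boxes of depth $1$, and each is a copy of $G'$. We denote by $f'_e$, $R'_e$ and $h'(e)$ the standard objects of $G'$. When $k=1$, $G'$ is a point and $h'(e)=(e+1)^+$.

A list of integers is \emph{connected} if, once it is sorted, consecutive entries differ by at most $M$.

Let $1\le b\le a$ and $E\in\Z$. Take the standard configuration of degree $E+M\binom b2$ on $K_b\sq G'$, and let $d^*_j$ be its degree on the layer $v_1=j$. Its restriction to this layer is $f'_{d^*_j}$, and for some integer $q$
$$qM\le d^*_0\le\cdots\le d^*_{b-1}\le(q+1)M,\qquad d^*_0<(q+1)M .$$
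The numbers $d^*_j-jM$ decrease weakly, by steps of at most $M$, and their sum is $E$.

\begin{definition}
The standard list of length $b$ and sum $E$ is the list $x_0\le\cdots\le x_{b-1}$ of the numbers $d^*_j-jM$.
\end{definition}

A standard list is connected. The inequalities above show that the numbers $y_p=x_p-pM$ satisfy, for some integer $Q$,
\begin{equation}\label{eq:y}
(Q+1)M\ge y_0\ge\cdots\ge y_{b-1}\ge QM,\qquad y_{b-1}<(Q+1)M .
\end{equation}
Moreover $\sum_ph'(x_p)$ is the value at $E+M\binom b2$ of the function $h$ of $K_b\sq G'$.

\begin{lemma}\label{lem:connected}
Among connected lists $(e_j)$ of length $b\le a$ and sum $E$, the standard list maximizes $\sum_jh'(e_j)$.
\end{lemma}

\begin{proof}
There is nothing to prove for $b=1$. Otherwise sort the list and put $R(j,w)=R'_{e_j}(w)$. We have $R'_e\le R'_{e'}\le R'_e+1$ whenever $e\le e'\le e+M$, so $R$ is Lipschitz on the grid of $K_b\sq G'$. The sum of $R$ depends only on $b$ and $E$. For the standard list in decreasing order, $R$ is the function $R_d$ of $K_b\sq G'$ with $d=E+M\binom b2$. Since $b\le a_1\le a_2$, Lemma~\ref{lem:lip} applies.
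\end{proof}

\subsection{The main inequality}
On $K_n$, sorting the entries and subtracting $0,1,2,\ldots$ gives a sequence which can fall by at most $1$ at each step. This is the lattice path on which \cite{CLB} is built. We use the same path for layers, with steps of size $M$.

\begin{propo}\label{prop:layers}
Let $d_0\le\cdots\le d_{a-1}$ be integers with sum $d$. For $0<s<a$ put
$$\mu^-_s=\frac{d_0+\cdots+d_{s-1}}{sM},\qquad\mu^+_s=\frac{d_s+\cdots+d_{a-1}}{(a-s)M}.$$
If $\lceil\mu^+_s\rceil-\lfloor\mu^-_s\rfloor\le a$ for all $s$, then
$$\sum_{j=0}^{a-1}h'(d_j-jM)\le h(d).$$
\end{propo}

\begin{proof}
Let $e_j=d_j-jM$, so that $e_{j+1}\ge e_j-M$. To an interval $J$ of indices attach the standard list with the same length and sum as $(e_j)_{j\in J}$. Call a partition of $\{0,\ldots,a-1\}$ into intervals \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item The mean of $e_j$ increases strictly from each interval to the next.
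\item On each interval, $\sum h'(e_j)$ is at most the sum of $h'$ over its standard list.
\end{itemize}

Admissible partitions exist. Indeed, sort the values $e_j$ and cut them at every gap larger than $M$. The sequence $e_j$ cannot cross such a gap downwards, so the resulting classes are intervals of indices, in increasing order of values. Each class is connected, and Lemma~\ref{lem:connected} applies to it.

Take an admissible partition with the fewest intervals. If it has only one, the proposition follows. Suppose it has at least two.

If the standard lists of two consecutive intervals had a connected union, then by Lemma~\ref{lem:connected} merging the two intervals would keep the partition admissible. So these unions are not connected. Each list is connected and the means increase. Therefore the least entry of each list exceeds the greatest entry of the preceding one by more than $M$.

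Concatenate the standard lists into $x_0\le\cdots\le x_{a-1}$ and put $y_p=x_p-pM$. On each interval the $y_p$ satisfy (\ref{eq:y}) for some $Q$, and $y_p$ increases strictly from the end of an interval to the start of the next. Let $s$ be the length of the first interval and $Q$ its integer. The mean of $y_0,\ldots,y_{s-1}$ is less than $(Q+1)M$.

The second interval starts with $y_s>QM$. Its entries lie between two consecutive multiples of $M$, so all of them are at least $QM$. The same then holds for the third interval, and so on. Hence the mean of $y_s,\ldots,y_{a-1}$ is greater than $QM$.

On a union of intervals, $\sum d_p=\sum(y_p+2pM)$. It follows that
$$\mu^-_s<Q+1+(s-1),\qquad\mu^+_s>Q+(s+a-1).$$
Thus $\lceil\mu^+_s\rceil-\lfloor\mu^-_s\rfloor\ge a+1$, contrary to the hypothesis.
\end{proof}

\begin{coro}\label{cor:order}
For a balanced configuration $f$ of degree $d$, some order has cost at most $h(d)$.
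\end{coro}

\begin{proof}
We use induction on $k$, the case of a point being trivial. Number the layers so that their degrees satisfy $d_0\le\cdots\le d_{a-1}$, and list the layers in this order. Every vertex of layer $j$ then has exactly $j$ neighbors in earlier layers.

The restriction of $f-j$ to layer $j$ is a balanced configuration of $G'$, of degree $d_j-jM$. By induction the layer has an order of cost at most $h'(d_j-jM)$ for it. Together these give an order on $V$ whose cost for $f$ is at most $\sum_jh'(d_j-jM)$. Proposition~\ref{prop:layers} bounds this by $h(d)$.
\end{proof}

\section{The gonality sequence}

\begin{theorem}\label{th:main}
Let $G=K_{a_1}\sq\cdots\sq K_{a_k}$ satisfy (\ref{eq:growth}), or let $G=K_n\sq K_n$ with $2\le n\le7$. Then the maximal rank of a configuration of degree $d$ is $h(d)-1$. Consequently $\gon_r(G)$ is the $r$-th positive element of the semigroup
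$$\Gamma=\Bigl\langle N,\ N-\frac N{a_1},\ N-\frac N{a_1a_2},\ \ldots,\ N-1\Bigr\rangle .$$
\end{theorem}

\begin{proof}
Equivalent configurations have the same rank. So Corollaries~\ref{cor:balanced} and~\ref{cor:order}, with Lemma~\ref{lem:cost}, show that every configuration of degree $d$ has rank at most $h(d)-1$. This value is attained by Proposition~\ref{prop:lower}. Hence $\gon_r(G)$ is the least $d$ with $h(d)\ge r+1$, and Lemma~\ref{lem:semigroup} identifies it.
\end{proof}

For $k=1$ we recover the gonality sequence of \cite{CP}. For $k=2$ condition (\ref{eq:growth}) says that $a_1<a_2$, and for $k=3$ it adds $a_3\ge a_1+a_2$.

\begin{coro}
For $2\le m<n$, and for $2\le m=n\le7$, the gonality sequence of $K_m\sq K_n$ is the increasing list of the positive integers of the form
$$cmn-in-j,\qquad 0\le i<m,\quad0\le j<n,\quad c\ge i+j .$$
\end{coro}

\begin{remark}
The argument does not extend as it stands to $K_8\sq K_8$. The row $(-2,-1,-1,-1,6,6,6,7)$ satisfies (\ref{eq:split}) but is not balanced. Its degree is $20$ and its sorted order has cost $7$, whereas $h'(20)=6$. We do not know whether the conclusion of Theorem~\ref{th:main} holds for every product.
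\end{remark}

The lexicographic segments which appear here are those of the Clements--Lindstr\"om theorem \cite{CL}. Condition (\ref{eq:growth}) is close to the one under which Caviglia and Maclagan \cite{CM} proved the Eisenbud--Green--Harris conjecture, although their result is not used. An induction on layers was used in \cite{DEM} for configurations of rank one with entries $0$ and $1$.

\section{A bound for all products}

We now drop the growth condition. The vertices of a layer will no longer be kept together: we orient the edges one direction at a time, starting from a fractional orientation.

\subsection{Fractional orientations}
A \emph{fractional orientation} $p$ gives to each ordered pair of adjacent vertices a number $p(v,w)\in[0,1]$, with $p(v,w)+p(w,v)=1$. For a fixed configuration $f$, its \emph{residue} is
$$\varphi_p(v)=f(v)+1-\sum_{w\sim v}p(v,w).$$
Let $\Pi$ be an ordered partition of $V$. An edge is \emph{internal} if its ends lie in the same class. We say that $p$ \emph{respects} $\Pi$ if $p(v,w)=1$ whenever the class of $w$ precedes that of $v$. If in addition no edge is internal, then $\sum_v\varphi_p(v)^+$ is the cost of any order refining $\Pi$.

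The first lemma is a form of Fujishige's decomposition \cite{Fu}.

\begin{lemma}\label{lem:level}
Let $F$ be strictly convex, and let $p$ minimize $\sum_vF(\varphi_p(v))$ among the fractional orientations which respect $\Pi$. Refine each class of $\Pi$ by increasing values of $\varphi_p$. Then $p$ respects the refined partition.
\end{lemma}

\begin{proof}
Let $vw$ be an internal edge with $\varphi_p(v)>\varphi_p(w)$. If $p(v,w)<1$, a small increase of $p(v,w)$ lowers the sum.
\end{proof}

For a convex function $F$ and $b\ge1$, put
$$(T_bF)(y)=\frac1b\sum_{c=0}^{b-1}F\Bigl(y+\frac{b-1}2-c\Bigr).$$
We have $T_bF\le T_{b+1}F$. To see this, let $F_0,\ldots,F_b$ be the consecutive values averaged in $T_{b+1}F$, and put $A=(F_0+F_b)/2$ and $S=F_1+\cdots+F_{b-1}$. The points used in $T_bF$ are the midpoints of those used in $T_{b+1}F$, so $T_bF\le(A+S)/b$. Convexity also gives $S\le(b-1)A$, which means $(A+S)/b\le(2A+S)/(b+1)$.

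\begin{lemma}\label{lem:round}
Suppose that $p$ respects $\Pi$ and that $\varphi_p$ is constant on each class. Fix a direction $i$. Then there are a refinement $\Pi'$ with no internal edge of direction $i$, and a fractional orientation $p'$ respecting $\Pi'$, such that for every convex $F$
$$\sum_vF(\varphi_{p'}(v))\le\sum_v(T_{a_i}F)(\varphi_p(v)).$$
\end{lemma}

\begin{proof}
Among the fractional orientations which respect $\Pi$ and have the same residue as $p$, take one minimizing the sum of $\frac12(p(v,w)-\frac12)^2$ over the internal edges of direction $i$. We still call it $p$. The objective is convex and the constraints are linear, so the constraints on the residue have Lagrange multipliers $z(v)$. On an internal edge $vw$ the optimality conditions are as follows.
\begin{itemize}
\item If its direction is not $i$, then $z(v)>z(w)$ implies $p(v,w)=1$.
\item If its direction is $i$, then $p(v,w)$ is the point of $[0,1]$ nearest to $\frac12+z(v)-z(w)$.
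\end{itemize}

Refine each class by increasing $z(v)$, and then by increasing $v_i$. In the resulting partition $\Pi'$ no edge of direction $i$ is internal. An edge of another direction has equal $i$-th coordinates at its two ends, so $p$ already respects $\Pi'$ on it. Define $p'$ by changing $p$ to $0$ or $1$ on the edges of direction $i$, as $\Pi'$ requires. By the second condition, no value changes by more than $\frac12$.

Let $C$ be a nonempty intersection of a class of $\Pi$ with a copy of $K_{a_i}$ in direction $i$, and put $b=|C|$. These sets partition $V$, and every modified edge lies within one of them. So $\varphi_{p'}-\varphi_p$ has sum $0$ on $C$, and its sum on any $s$ vertices of $C$ is at most $s(b-s)/2$. This says that it is majorized by $\bigl(\frac{b-1}2,\frac{b-3}2,\ldots,\frac{1-b}2\bigr)$. Since $\varphi_p$ takes a single value $y$ on $C$,
$$\sum_{v\in C}F(\varphi_{p'}(v))\le b\,(T_bF)(y)\le b\,(T_{a_i}F)(y).$$
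We conclude by summing over all $C$.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{th:all}
On any product $G=K_{a_1}\sq\cdots\sq K_{a_k}$, a configuration $f$ of degree $d$ satisfies
$$\rho(f)+1\le\sum_{v\in V}\Bigl(\frac dN+1-|v|\Bigr)^+ .$$
When $N$ divides $d$, equality holds for the constant configuration.
\end{theorem}

\begin{proof}
For $S\subseteq V$ let $e(S)$ be the number of edges within $S$, and $\partial(S)$ the number of edges leaving $S$. Apply Lemma~\ref{lem:min} with $\Lambda=\Z^V$ and with $\pi$ the subtraction of the mean. Taking for $\tau$ the indicator function of $S$, we may assume that
$$\sum_{v\in S}f(v)\le\frac dN|S|+\frac{\partial(S)}2\qquad\text{for all }S .$$

The graph is regular of valence $\Delta=\sum_i(a_i-1)$, so every residue has mean $\theta=d/N+1-\Delta/2$. Apply Lemma~\ref{lem:level} to the partition with one class, and let $S$ be the set where $\varphi_p$ is maximal. The edges leaving $S$ all point into $S$. Since $e(S)+\partial(S)/2=\Delta|S|/2$, we get
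$$\sum_{v\in S}\varphi_p(v)=\sum_{v\in S}f(v)+|S|-e(S)-\partial(S)\le\theta|S| .$$
Hence $\varphi_p$ is constant, equal to $\theta$.

Fix $\varepsilon>0$. Let $F_k(y)=y^++\varepsilon y^2$ and $F_{i-1}=T_{a_i}F_i$; all these functions are strictly convex. For $i=1,\ldots,k$ in turn, apply Lemma~\ref{lem:level} with $F_{i-1}$, and then Lemma~\ref{lem:round} in direction $i$ with $F_i$. After step $i$, no edge of direction at most $i$ is internal, and
$$\sum_vF_i(\varphi_p(v))\le NF_0(\theta).$$
After step $k$ no edge is internal, so Lemma~\ref{lem:cost} gives
$$\rho(f)+1\le NF_0(\theta)=\sum_vF_k\Bigl(\frac dN+1-|v|\Bigr).$$
Letting $\varepsilon$ tend to $0$ proves the inequality. When $N$ divides $d$ its right side is $h(d)$, and Proposition~\ref{prop:lower} gives equality for $f_d$.
\end{proof}

\begin{coro}
Let $G$ be any product of complete graphs, let $q\ge1$ and $r=h(qN)-1$. Then $\gon_r(G)=qN$. In particular, the hypercube of dimension $k$ has $\gon_r=q2^k$ for
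$$r=\sum_{j=0}^{q}(q+1-j)\binom kj-1 .$$
\end{coro}

\begin{proof}
The constant configuration $q$ has rank $r$. In any smaller degree, the bound of Theorem~\ref{th:all} is strictly less than $h(qN)$.
\end{proof}

\end{document}
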